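\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\li}{li}
\newcommand{\N}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cW}{\mathcal W}
\newcommand{\bn}{\mathbf n}

\begin{document}
\title{A short proof of the moment estimates for shifted-prime divisors of shifted primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $a,b$ be nonzero integers, and let $\omega_a^*(n)$ count the primes $p>a$ for which $p-a$ divides $n$. Fan proved that if $a$ is even or $b$ is odd, then the mean square of $\omega_a^*(r-b)$ over the primes $r\le x$ has order $\log x$. We give a short proof which needs only Brun's sieve and the Bombieri--Vinogradov theorem. The upper bound comes from a single estimate for prime values of shifted monomials in a box with arbitrary side lengths, proved by induction on the number of variables. The same tools recover Fan's formula for the first moment and show that the $k$th moment has order $(\log x)^{2^k-k-1}$ for every $k\ge2$.
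\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}
Given a nonzero integer $a$, put
\[\omega_a^*(n):=\#\{p>a\colon (p-a)\mid n\}\qquad(n\in\N),\]
where $p$ denotes a prime. The function $\omega^*:=\omega_1^*$ goes back to Prachar \cite{Pra}, who found that its mean value up to $x$ is $\log\log x+O(1)$, although $\omega^*(n)$ occasionally exceeds any fixed power of $\log n$. For $k\ge2$, rare large values govern the moments
\[M_k(x):=\frac1x\sum_{n\le x}\omega^*(n)^k.\]
Building on a letter of Erd\H{o}s to Prachar \cite{EP}, Murty and Murty \cite{MM} proved $M_2(x)\ll\log x$, and Ding \cite{Din} supplied the matching lower bound. Fan and Pomerance \cite{FP} treated $k=3$, and Gabdullin \cite{Gab} showed that $M_k(x)\asymp(\log x)^{2^k-k-1}$ for all $k\ge2$. More recently, Gou \cite{Gou} simplified Gabdullin's lower bound by comparing $\omega^*$ with the divisor function through H\"older's inequality, and Ding and Fan \cite{DF} obtained asymptotic formulas under the Elliott--Halberstam conjecture.

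Fan \cite{Fan} asked what happens when $n$ is itself a shifted prime. His main result \cite[Theorem 2.4]{Fan} is that
\begin{equation}\label{eq:main}
\frac1{\pi(x)}\sum_{b<r\le x}\omega_a^*(r-b)^2\asymp\log x
\end{equation}
for fixed nonzero $a,b$ with $a$ even or $b$ odd, where $r$ runs over primes. His upper bound passes through a weighted version of the Erd\H{o}s--Prachar theorem, followed by several boundary cases and ranges of the variables. It calls on the mean value theorems of Pollack \cite{Poll} and of Nair and Tenenbaum \cite{NT}. His lower bound uses an estimate for primes in progressions from which an exceptional modulus has to be excluded. We prove \eqref{eq:main} without any of these.

As in \cite{Fan}, the upper bound amounts to counting $(u,v,w,d)$ for which $uw+a$, $vw+a$ and $duvw+b$ are prime. Sieving in the longest variable disposes of some of these conditions, at the price of a factor $|D|/\varphi(|D|)$ raised to a fixed power, where $D$ is a polynomial in the other variables. Our observation is that if such a weight, with an \emph{arbitrary} polynomial, is allowed from the start, then the problem left after sieving has the same form as the original one. An induction then replaces the whole case analysis.

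Several ingredients are borrowed. Factoring the least common multiple and sieving in a long factor is the approach of \cite{MM,FP,Fan,Gab}. Closest to our induction are the upper bounds of \cite[Section 4]{Gab} and \cite[Section 3]{DF} for the moments over all integers. These sieve in the longest factor, average the resulting weight by a separate argument, and then apply Pollack's theorem repeatedly; in \cite{DF} a growing power of $n/\varphi(n)$ is carried along. Expanding a weight as a divisor sum and sieving in progressions is a standard device, used for instance in \cite[Proposition 2.3]{Fan}. Our lower bound keeps Fan's first step and then streamlines Ding's argument \cite{Din}, which combines an identity used in \cite{MM} with the Bombieri--Vinogradov theorem.

Section \ref{S:12} contains the sieve estimate, a short proof of Fan's formula for the first moment, and the proof of \eqref{eq:main}. In Section \ref{S:k} we extend the argument to all higher moments. Section \ref{S:CR} has some closing comments.

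\medskip
\noindent{\bf Notation.} The letters $p,q,r,\ell$ are reserved for primes, and $\PP$ is the set of primes. The functions $\varphi,\mu,\tau,\omega,\pi(x),\pi(x;m,c)$ have their usual meanings, $\li(x):=\int_2^x dt/\log t$, and $[m_1,\dots,m_k]$ is a least common multiple. For an integer $m\ne0$ we write
\[\psi(m):=\frac{|m|}{\varphi(|m|)}=\prod_{\ell\mid m}\Big(1-\frac1\ell\Big)^{-1},\]
so that $\psi(m)\le\psi(mn)\le\psi(m)\psi(n)$. Implied constants may depend on all parameters described as fixed.

\section{The first and second moments over shifted primes}\label{S:12}
We rely on two classical results. The first is Brun's sieve. Fix $h\ge0$, and let $A_j,B_j$ $(1\le j\le h)$ be integers whose discriminant
\[D:=\prod_{j\le h}A_j\prod_{i<j\le h}(A_iB_j-A_jB_i)\]
is nonzero. Then, uniformly in the $A_j,B_j$ and in $N\ge2$,
\begin{equation}\label{eq:Brun}
\#\{1\le n\le N\colon A_jn+B_j\in\PP\text{ for all }j\}\ll\psi(D)^h\frac{N}{(\log N)^h}.
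\end{equation}
This is the usual consequence of \cite[Theorem 2.2]{HR}: all but $O(\sqrt N)$ of the $n$ counted avoid $h$ distinct classes modulo each prime $\ell\le\sqrt N$ not dividing $D$.

The second is the Bombieri--Vinogradov theorem. Let
\[E(x;m):=\max_{\gcd(c,m)=1}\Big|\pi(x;m,c)-\frac{\li(x)}{\varphi(m)}\Big|.\]
For fixed $A,B\ge0$ and $x\ge3$ we have
\begin{equation}\label{eq:BV}
\sum_{m\le x^{1/3}}\tau(m)^BE(x;m)\ll\frac{x}{(\log x)^A}.
\end{equation}
For $B=0$ see \cite[\S28]{Dav}. The general case follows by Cauchy--Schwarz, since the trivial bound $E(x;m)\ll x/m$ gives $\sum_{m\le x^{1/3}}\tau(m)^{2B}E(x;m)\ll x(\log x)^{4^B}$.

We first insert a weight into \eqref{eq:Brun}.

\begin{lem}\label{lem:one}
Fix integers $h\ge0$ and $C,K\ge1$, and let $A_j,B_j,D,N$ be as in \eqref{eq:Brun}. Let $G\in\Z[X]$ have degree at most $C$ and coefficients at most $N^C$ in absolute value. Let $g$ be a nonzero integer divisible by every prime that divides all the coefficients of $G$. Then
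\[\sum_{\substack{1\le n\le N,\ G(n)\ne0\\ A_jn+B_j\in\PP\text{ for all }j}}\psi(G(n))^K\ll\psi(gD)^{K+h}\frac{N}{(\log N)^h}.\]
\end{lem}
\begin{proof}
For each $n$ in the sum,
\[\psi(G(n))^K\ll\psi(g)^K\prod_{\substack{\ell\mid G(n)\\ \ell\nmid g}}\Big(1+\frac K\ell\Big)=\psi(g)^K\sum_{\substack{e\mid G(n)\\ \gcd(e,g)=1}}\frac{\mu(e)^2K^{\omega(e)}}{e}.\]
As $|G(n)|\le N^{O(1)}$, the divisor bound shows that the terms with $e>\sqrt N$ add up to at most $(K+1)^{\omega(|G(n)|)}/\sqrt N\ll1$. They are absorbed by the term $e=1$, so we may drop them.

Let $e\le\sqrt N$ be square-free and coprime to $g$. Then $G$ has at most $C^{\omega(e)}$ roots modulo $e$. In the class of a root $\xi\in(-e,0]$, write $n=\xi+et$ with $1\le t\le 2N/e$. The resulting linear polynomials in $t$ have discriminant $e^{h(h+1)/2}D$, so by \eqref{eq:Brun} this class contains $\ll\psi(eD)^hN/(e(\log N)^h)$ of our $n$. Hence the sum to be estimated is
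\[\ll\psi(g)^K\psi(D)^h\frac{N}{(\log N)^h}\sum_{e\ge1}\frac{(CK)^{\omega(e)}\psi(e)^h}{e^2},\]
and the series converges.
\end{proof}

The weight on the right of Lemma \ref{lem:one} has the same shape as the one on the left, which allows us to iterate. We shall apply the next result only with $G=1$; the general polynomial is there to make the induction work.

\begin{prop}\label{prop:box}
Fix $G\in\Z[X_1,\dots,X_s]$, an integer $K\ge1$, nonzero integers $c_1,\dots,c_k$, and monomials $P_1,\dots,P_k$, each a product of one or more distinct variables $X_i$. For $N_1,\dots,N_s\ge2$, let $\cA$ be the set of $\bn\in\N^s$ with $n_i\le N_i$ for all $i$ such that $G(\bn)\ne0$, the numbers $P_j(\bn)+c_j$ are all prime, and the numbers $P_j(\bn)/c_j$ are pairwise distinct. Then
\[\sum_{\bn\in\cA}\psi(G(\bn))^K\ll\frac{N_1\cdots N_s}{\prod_{j\le k}\log P_j(N_1,\dots,N_s)}.\]
\end{prop}
\begin{proof}
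We induct on $s$, allowing $k=0$. If $s=0$, then $k=0$ and there is nothing to prove. Let $s\ge1$. After relabeling, $N_s$ is the largest of the $N_i$, and $X_s$ occurs in $P_1,\dots,P_h$ and in no other $P_j$. Write $P_j=A_jX_s$ for $j\le h$ and $G=\sum_iG_iX_s^i$, and define two polynomials in $X_1,\dots,X_{s-1}$ by
\[g:=\sum_iG_i^2,\qquad D:=\prod_{j\le h}A_j\prod_{i<j\le h}(A_ic_j-A_jc_i).\]
They depend on $N_1,\dots,N_s$ only through the relabeling.

Suppose $\bn=(\bn',n_s)\in\cA$. Then $g(\bn')\ne0$ because $G(\bn)\ne0$, and $D(\bn')\ne0$ because the $P_j(\bn)/c_j$ are distinct. So $\bn'$ lies in the set $\cA'\subseteq\N^{s-1}$ defined like $\cA$ from the polynomial $gD$ and the $P_j,c_j$ with $j>h$. For $\bn'\in\cA'$, the coefficients $G_i(\bn')$ are at most $N_s^{O(1)}$ in absolute value, by the maximality of $N_s$. Applying Lemma \ref{lem:one} to the sum over $n_s$ therefore gives
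\[\sum_{\bn\in\cA}\psi(G(\bn))^K\ll\frac{N_s}{(\log N_s)^h}\sum_{\bn'\in\cA'}\psi\big((gD)(\bn')\big)^{K+h}.\]
The induction hypothesis bounds the last sum. Since $\log P_j(N_1,\dots,N_s)\le s\log N_s$ for $j\le h$, the result follows.
\end{proof}

From now on $a$ and $b$ are fixed nonzero integers. We start with the first moment, \cite[Theorem 2.2]{Fan}, which is not needed for the second. As in Fan's proof, small divisors give the main term and large ones are sieved.

\begin{thm}\label{thm:first}
For $x\ge3$,
\[\sum_{b<r\le x}\omega_a^*(r-b)=C_{a,b}\frac{x\log\log x}{\log x}+O\Big(\frac{x}{\log x}\Big),\]
where
\[C_{a,b}:=\prod_{\ell\nmid ab}\Big(1+\frac1{(\ell-1)^2}\Big)\prod_{\ell\mid b,\ \ell\nmid a}\frac{\ell-2}{\ell-1}.\]
\end{thm}
\begin{proof}
Let $x$ be large. We count the pairs $(p,r)$ with $p-a=u$ and $r-b=du$, where $d,u\in\N$ and $r\le x$. Consider first $u>x^{1/3}$. At most $\pi(x)$ pairs have $p/a=r/b$. For the others, $u/a\ne du/b$, and we apply Proposition \ref{prop:box} to the monomials $u$ and $du$ in each range $2^{\alpha-1}\le u<2^\alpha$, $2^{\delta-1}\le d<2^\delta$. Here $\alpha\gg\log x$ and $2^{\alpha+\delta}\le 8x$, so these pairs number
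\[\ll\sum_{\alpha,\delta}\frac{2^{\alpha+\delta}}{\alpha(\alpha+\delta)}\ll\frac{x}{\log x}\sum_{\alpha\asymp\log x}\frac1\alpha\ll\frac{x}{\log x}.\]

Each $u\le x^{1/3}$ with $\gcd(u,b)>1$ allows at most one $r$. So by \eqref{eq:BV}, the number of pairs with $u\le x^{1/3}$ is
\[\li(x)\sum_{0<p-a\le x^{1/3}}\frac{f(p-a)}{p-a}+O\Big(\frac{x}{\log x}\Big),\]
where $f(n):=\psi(n)$ if $\gcd(n,b)=1$ and $f(n):=0$ otherwise. We have $f(n)=\sum_{e\mid n}\eta(e)$, where $\eta$ is multiplicative and supported on square-free numbers, with $\eta(\ell)=-1$ for $\ell\mid b$ and $\eta(\ell)=1/(\ell-1)$ for $\ell\nmid b$. In particular $\eta(e)\ll e^{-2/3}$. Insert this expansion into $\sum_{a<p\le t}f(p-a)$. The terms with $e>t^{1/3}$ contribute $\ll t\sum_{e>t^{1/3}}e^{-5/3}\ll t^{7/9}$, and those with $e\le t^{1/3}$ and $\gcd(e,a)>1$ contribute $\ll t^{1/3}$. Applying \eqref{eq:BV} to the rest and completing the series, we get
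\[\sum_{a<p\le t}f(p-a)=\li(t)\sum_{\gcd(e,a)=1}\frac{\eta(e)}{\varphi(e)}+O\Big(\frac{t}{(\log t)^2}\Big).\]
The Euler product of this series is $C_{a,b}$, and partial summation finishes the proof.
\end{proof}

We come to the main theorem. The sum in it may vanish for small $x$, and we make this necessary exception explicit.

\begin{thm}\label{thm:second}
Suppose that $a$ is even or $b$ is odd. Then
\[\frac1{\pi(x)}\sum_{b<r\le x}\omega_a^*(r-b)^2\asymp\log x\]
for all large $x$, and hence for all $x\ge3$ at which the sum is nonzero.
\end{thm}
\begin{proof}
Let $x$ be large. We must show that the sum has order $x$.

\smallskip
\emph{The lower bound.} The parity hypothesis provides, for each prime $\ell\mid b$, a class modulo $\ell$ other than $0$ and $a$. So there is an integer $c$ with $\gcd(c(c-a),b)=1$. Put $y:=x^{1/14}$ and
\[\cQ:=\{y<p\le y^2\colon p\equiv c\ (\mathrm{mod}\ |b|)\},\qquad \cW:=\{1\le w\le y^{1/4}\colon\gcd(w,ab)=1\}.\]
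For $p,q\in\cQ$, the modulus $m=[p-a,q-a]$ is coprime to $b$ and at most $x^{1/3}$. At least $\li(x)/m-E(x;m)-|b|$ primes $r\in(b,x]$ satisfy $m\mid r-b$. There are at most $y^4$ pairs $(p,q)$, and at most $\tau(m)^2$ of them give any one $m$. Thus \eqref{eq:BV} yields
\begin{equation}\label{eq:lower}
\sum_{b<r\le x}\omega_a^*(r-b)^2\ge\li(x)\sum_{p,q\in\cQ}\frac1{[p-a,q-a]}-O\Big(\frac{x}{\log x}\Big).
\end{equation}

For $w\in\cW$, let $F(w)$ be the sum of $1/p$ over the $p\in\cQ$ with $w\mid p-a$. These are the primes of $(y,y^2]$ in one reduced class modulo $|b|w$. By partial summation, $F(w)=\kappa/\varphi(w)+\varepsilon(w)$, where $\kappa:=(\log 2)/\varphi(|b|)$ and
\[|\varepsilon(w)|\le\frac{E(y;|b|w)}{y}+\frac{E(y^2;|b|w)}{y^2}+\int_y^{y^2}\frac{E(t;|b|w)}{t^2}\,dt.\]
Since $|b|w\le y^{1/3}$, it follows from \eqref{eq:BV} that, for fixed $A,B\ge0$,
\begin{equation}\label{eq:eps}
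\sum_{w\in\cW}\tau(w)^B|\varepsilon(w)|\ll(\log x)^{-A}.
\end{equation}
Now use $p-a\le2p$ and the identity $n=\sum_{w\mid n}\varphi(w)$ with $n=\gcd(p-a,q-a)$. This gives
\[4\sum_{p,q\in\cQ}\frac1{[p-a,q-a]}\ge\sum_{w\in\cW}\varphi(w)F(w)^2\ge\sum_{w\in\cW}\Big(\frac{\kappa^2}{\varphi(w)}-2\kappa|\varepsilon(w)|\Big)\gg\log x.\]
Hence the right side of \eqref{eq:lower} is $\gg x$.

\smallskip
\emph{The upper bound.} Let $R$ be the number of triples $(p,q,r)$ with $p,q>a$ and $b<r\le x$ such that $p-a$ and $q-a$ divide $r-b$ and the numbers $p/a$, $q/a$, $r/b$ are distinct. A prime $r$ with $\omega_a^*(r-b)=m\ge3$ occurs in at least $(m-1)(m-2)\ge m^2/5$ triples. Therefore
\[\sum_{b<r\le x}\omega_a^*(r-b)^2\le4\pi(x)+5R.\]
Given a triple, put $w=\gcd(p-a,q-a)$ and write
\[p=uw+a,\qquad q=vw+a,\qquad r=duvw+b\]
with $d,u,v\in\N$. The numbers $uw/a$, $vw/a$, $duvw/b$ are distinct. Let $2^\alpha,2^\beta,2^\gamma,2^\delta$ be the least powers of $2$ exceeding $u,v,w,d$ respectively. As $duvw\le2x$, the positive integers $\alpha,\beta,\gamma,\delta$ have sum at most $L$, where $2^L=32x$. Proposition \ref{prop:box}, applied to the monomials $uw$, $vw$ and $duvw$, gives
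\[R\ll\sum_{\alpha+\beta+\gamma+\delta\le L}\frac{2^{\alpha+\beta+\gamma+\delta}}{(\alpha+\gamma)(\beta+\gamma)(\alpha+\beta+\gamma+\delta)}.\]
We sum over $\delta$ using $\sum_{1\le t\le L}2^t/t\ll2^L/L$. Since $\alpha+\gamma\ge\alpha^{2/3}\gamma^{1/3}$ and $\beta+\gamma\ge\beta^{2/3}\gamma^{1/3}$, we conclude that
\[R\ll\frac{2^L}{L}\sum_{\alpha,\beta,\gamma\le L}\frac1{(\alpha\beta\gamma)^{2/3}}\ll2^L\ll x.\qedhere\]
\end{proof}

\section{Higher moments over shifted primes}\label{S:k}
At the end of \cite[Section 2]{Fan}, Fan conjectures an asymptotic formula for each higher moment. The proof just given extends to confirm the predicted order of magnitude. We know of no earlier proof for $k\ge3$.

\begin{thm}\label{thm:k}
Suppose that $a$ is even or $b$ is odd, and fix an integer $k\ge2$. For all large $x$,
\[\frac1{\pi(x)}\sum_{b<r\le x}\omega_a^*(r-b)^k\asymp(\log x)^{2^k-k-1}.\]
\end{thm}
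\begin{proof}
Write $I:=\{1,\dots,k\}$, and let $J:=2^k-k-1$ be the number of subsets of $I$ with at least two elements.

\smallskip
\emph{The lower bound.} Define $\cQ,\cW,F,\kappa,\varepsilon$ as before, now with $y:=x^{1/(7k)}$. Then \eqref{eq:eps} still holds, as does the analogue of \eqref{eq:lower} for $k$ primes, by the same proofs. So it suffices to show that
\[T:=\sum_{p_1,\dots,p_k\in\cQ}\frac1{[p_1-a,\dots,p_k-a]}\gg(\log x)^J.\]
Let $\mathbf w=(w_S)$ run over the tuples of positive integers, indexed by the sets $S\subseteq I$ with $|S|\ge2$, whose product $W$ is square-free. Put $W_j:=\prod_{S\ni j}w_S$. For any $m_1,\dots,m_k\in\N$ we have
\[\frac{m_1\cdots m_k}{[m_1,\dots,m_k]}\ge\sum_{\mathbf w\colon W_j\mid m_j\text{ for all }j}\frac{\varphi(W_1)\cdots\varphi(W_k)}{W}.\]
Indeed, the right side is a product over the primes $\ell\mid m_1\cdots m_k$. If $\ell$ divides exactly $t$ of the $m_j$, then $\ell^{t-1}$ divides the left side, while the factor on the right is
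\[1+\frac1\ell\sum_{i=2}^t\binom ti(\ell-1)^i=\ell^{t-1}-(t-1)\Big(1-\frac1\ell\Big)\le\ell^{t-1}.\]
Take $m_j=p_j-a$ and sum over the primes. Using $z_1\cdots z_k\ge\kappa^k-\kappa^{k-1}\sum_j|z_j-\kappa|$, which holds for all $z_j\ge0$, we obtain
\[2^kT\ge\sum_{\mathbf w\colon W\in\cW}\frac1W\prod_{j\in I}\varphi(W_j)F(W_j)\ge\sum_{\mathbf w\colon W\in\cW}\frac1W\Big(\kappa^k-\kappa^{k-1}\sum_{j\in I}W_j|\varepsilon(W_j)|\Big).\]
The main term is $\kappa^k\sum_{W\in\cW}\mu(W)^2J^{\omega(W)}/W$, which is $\gg(\log x)^J$ by the standard asymptotic formula for such sums \cite[Theorem 1.1]{IK}. In the $j$th error term, a value $W_j=w$ arises from at most $\tau(w)^J$ choices of $(w_S)_{S\ni j}$, and each remaining $w_S$ contributes a harmonic sum. This error is therefore $\ll(\log x)^J\sum_{w\in\cW}\tau(w)^J|\varepsilon(w)|\ll1$, by \eqref{eq:eps}.

\smallskip
\emph{The upper bound.} As before, the sum over $r$ is $\ll\pi(x)+R$, where $R$ now counts the $(p_1,\dots,p_k,r)$ with $p_j>a$, $b<r\le x$ and $p_j-a\mid r-b$ for which $p_1/a,\dots,p_k/a,r/b$ are distinct. We use the factorization from \cite{Gab,DF}, with one extra factor for the empty set. For $S\subseteq I$, let $n_S$ contain one factor $\ell$ for each prime power $\ell^\nu\mid r-b$, $\nu\ge1$, such that $\{j\colon\ell^\nu\mid p_j-a\}=S$. Then
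\[p_j-a=\prod_{S\ni j}n_S,\qquad r-b=\prod_{S\subseteq I}n_S.\]
Let $2^{\alpha_S}$ be the least power of $2$ exceeding $n_S$. Then $\sigma:=\sum_S\alpha_S\le L$, where $2^L=2^{2^k+1}x$. Proposition \ref{prop:box}, applied to these $k+1$ monomials, gives
\[R\ll\sum_{(\alpha_S)\colon\sigma\le L}\frac{2^\sigma}{\sigma}\prod_{j\in I}\frac1{\alpha_{\{j\}}+\alpha_I}\le\sum_{(\alpha_S)\colon\sigma\le L}\frac{2^\sigma}{\sigma}\big(\alpha_{\{1\}}\cdots\alpha_{\{k\}}\alpha_I\big)^{-k/(k+1)}.\]
Summing over $\alpha_\emptyset$ gives $O(2^L/L)$. The $k+1$ variables displayed together give $O(L)$, and the other $J-1$ variables give at most $L^{J-1}$. Hence $R\ll x(\log x)^{J-1}$, as required.
\end{proof}

\section{Concluding remarks}\label{S:CR}
The parity hypothesis was used only in the lower bounds, where it cannot be dropped. If $a$ is odd and $b$ is even, then $r-b$ is odd for $r>2$, so that only $p=2$ can be counted by $\omega_a^*(r-b)$.

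If the condition that $r$ be prime is removed, the proof of Theorem \ref{thm:k} also gives Gabdullin's estimate for $M_k(x)$. One omits the last monomial in the upper bound, and in the lower bound one takes $b=1$ and counts multiples of $m$ in place of primes in progressions. Because the upper bounds rest on the sieve, the method does not give the asymptotic formulas conjectured in \cite{FP,Fan}.

\end{document}
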